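\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand\Sk{{\mathcal S}_{2,\infty}}
\newcommand\B{{\mathcal B}}
\newcommand\br[1]{\langle #1\rangle}

\title[The skein module of a handlebody]
{The Skein Module of a Handlebody without Reidemeister's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{quotation}
Summary. Przytycki proved that the Kauffman bracket skein module of a
handlebody is free, with a basis of crossingless diagrams. The usual
proof breaks an isotopy into Reidemeister moves and tests the bracket
on each. We show that this decomposition is unnecessary. The bracket of
one tangle laid over another depends only on the brackets of the two
layers, and two applications of this fact give invariance under a
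triangle move, whatever lies above and below the triangle. Neither
Reidemeister's theorem nor the third Reidemeister move is used.
\end{quotation}
\bigskip

Let $R$ be a commutative ring with $1$, let $A\in R$ be invertible, and
put $\delta=-A^2-A^{-2}$. Let $F\subset\mathbb R^2$ be a disk with
$n\geq 0$ holes and let $p$ be the projection of the handlebody
$H_n=F\times[-1,1]\subset\mathbb R^3$ onto $F$.

Links are nonempty, unoriented and polygonal, and lie in the interior
of $H_n$. If a solid triangle $xyz$ in that interior meets a link
exactly in $[x,y]$, then replacing $[x,y]$ by $[x,z]\cup[z,y]$ is a
\emph{triangle move}. As is customary for polygonal links \cite{Rei},
ambient isotopy is the equivalence relation generated by these
moves.\footnote{A smooth isotopy yields triangle moves as follows.
Inscribe polygons at a fixed, fine set of parameter values. In the
resulting path of polygonal links, nonadjacent edges stay a definite
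distance apart. Approximate the path by very short displacements of one
vertex at a time, with no four of the vertices that occur coplanar.
Displacing a vertex $v$, with neighbors $u$ and $w$, to $v'$ is the move
across $uvv'$ followed by the inverse move across $v'vw$.}
A polygonal graph projects \emph{regularly} if $p$ is injective on it
apart from finitely many transverse double points, none at a vertex.
A \emph{diagram} is a regular projection of a link with the overpasses
marked. Its self-writhe $sw(D)$ is the sum of the signs of the crossings
at which a component crosses itself.

\begin{defn}[\cite{Pr-1}]
The skein module $\Sk(H_n,R)(A)$ is generated over $R$ by the ambient
isotopy classes of links in $H_n$, subject to the relations
$$[D_+]=A[D_0]+A^{-1}[D_\infty].$$
Here $[D]$ is $(-A^3)^{sw(D)}$ times the link with diagram $D$, and the
three diagrams differ only as in Fig.~1. To obtain $\Sk(S^3,R)(A)$, take
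the ball $H_0\subset S^3$ and identify links which are isotopic in $S^3$.
\end{defn}

\begin{center}
\begin{tikzpicture}[thick,scale=.5]
\draw (-1,-1)--(1,1) (1,-1)--(.2,-.2) (-.2,.2)--(-1,1);
\node at (0,-1.7){$D_+$};
\draw (4,-1) to[out=45,in=-45] (4,1) (6,-1) to[out=135,in=-135] (6,1);
\node at (5,-1.7){$D_0$};
\draw (9,1) to[out=-45,in=-135] (11,1) (9,-1) to[out=45,in=135] (11,-1);
\node at (10,-1.7){$D_\infty$};
\end{tikzpicture}\\
Fig. 1
\end{center}

A circle in $F$ is \emph{trivial} if it bounds a disk in $F$. Let $\B$
consist of the trivial circle and all crossingless diagrams without
trivial circles, taken up to isotopy of $F$.

\begin{thm}[{\cite[Theorem 12]{Pr-1}}]\label{main}\
\begin{itemize}
\item[(a)] $\Sk(S^3,R)(A)=R$.
\item[(b)] The $R$-module $\Sk(H_n,R)(A)$ is free and $\B$ is a basis.
\end{itemize}
\end{thm}

As in \cite{Pr-1}, the coordinates of a link will be given by Kauffman's
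state sum \cite{Ka-1}. What we change is the proof that they are isotopy
invariants.

\medskip
{\bf The bracket of stacked tangles.}\ \
A \emph{tangle} is a diagram of arcs and circles in a disk, possibly
empty, with the ends of the arcs on the boundary. A \emph{state} $s$ of
a diagram or tangle $D$ is a choice of smoothing, of type $0$ or
$\infty$, at each crossing. Write $D_s$ for the result, and $\sigma(s)$
for the number of smoothings of type $0$ minus the number of type
$\infty$.

\begin{defn}
If $C$ is a crossingless tangle with $c$ circles, and $\pi$ is the
pairing of its ends by its arcs, put $\br C=\delta^c\pi$, in the free
$R$-module on pairings of the ends.

If $C$ is a crossingless link diagram on $F$, delete its trivial
circles, keeping one if nothing else would remain. If $c$ circles are
deleted and $b\in\B$ is left, put $\br C=\delta^cb$, in the free module
$R\B$.

For an arbitrary tangle or link diagram put
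$\br D=\sum_sA^{\sigma(s)}\br{D_s}$.
\end{defn}

The bracket is unchanged by isotopy of the surface and has the following
familiar properties.
\begin{itemize}
\item[(i)] If a disk $Q$ cuts out of $D$ a tangle with at least one arc,
then $\br D$ is the image of $\br{D\cap Q}$ under a linear map which
depends only on the part of $D$ outside $Q$. Indeed, smooth the crossings
in $Q$ first. Each circle in $Q$ contributes $\delta$, and disjoint arcs
in $Q$ are determined by their pairing up to isotopy rel $\partial Q$.
\item[(ii)] A curl of sign $\pm1$ multiplies the bracket by
$A^{\pm1}\delta+A^{\mp1}=-A^{\pm3}$.
\item[(iii)] Two strands which bound an empty bigon, with the same strand
on top at both corners, can be pulled apart without changing the bracket.
One of the four states gives the separated strands with coefficient $1$.
The other three give the other pairing, with total coefficient
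$A^2+A^{-2}+\delta=0$.
\end{itemize}

For tangles $X$ and $Y$ in general position in the same disk $Q$, let
$X*Y$ be their union, with $X$ passing over $Y$ wherever they meet.

\begin{lemma}\label{stack}
If the ends of $X$ and of $Y$ are fixed, then $\br{X*Y}$ depends only on
$\br X$ and $\br Y$.
\end{lemma}

\noindent Proof.
Smoothing the crossings within each layer gives
$$\br{X*Y}=\sum_{s,t}A^{\sigma(s)}A^{\sigma(t)}\br{X_s*Y_t}.$$
So it suffices to show that if $X$ and $Y$ are crossingless, with
pairings $\pi$ and $\rho$ and with $c$ circles in all, then
$\br{X*Y}=\delta^c\beta(\pi,\rho)$ for some function $\beta$ of the
pairings alone. Extending $\beta$ bilinearly, we then have
$\br{X*Y}=\beta(\br X,\br Y)$ in general.

Call a disk bounded by a subarc of $X$ and a subarc of $Y$ a bigon. Two
components which meet more than once form a bigon: join two intersection
points, consecutive on one of them, along both.

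Erase every circle which carries no crossing, at the cost of a factor
$\delta$ each. If there are bigons, take one which is minimal under
inclusion. It is empty. For a strand of one layer entering it must enter
and leave by the side belonging to the other layer, and so cuts off a
smaller bigon; and a circle in its interior would have to cross another
such circle, again forming a smaller bigon. Remove the bigon by (iii),
which preserves both pairings and the number of circles, and repeat.

We end with no bigons. All $c$ circles are then gone, because a circle
meets every other component an even number of times, and two arcs meet at
most once. Now $\pi$ and $\rho$ determine everything that enters the
state sum. Two arcs cross exactly when their ends alternate on
$\partial Q$. The arcs which cross a given arc are disjoint, so it meets
them in the order of their ends along $\partial Q$. The four branches at
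a crossing have the cyclic order of the four ends to which they lead, and
$X$ is on top. The bracket of this tangle is the required
$\beta(\pi,\rho)$. \qed

\medskip
\noindent Proof of Theorem \ref{main}.
An isotopy of links in $S^3$ can be made to miss a point, so (a) is the
case $n=0$ of (b). To prove (b), put
$$f(D)=(-A^3)^{-sw(D)}\br D\in R\B .$$
By (ii), curls do not affect $f$.

\medskip
\noindent Step 1. \emph{Diagrams of isotopic links have the same value
of $f$.}

Join the two links by triangle moves. A small generic rotation of
$\mathbb R^3$ keeps the triangles in $H_n$, changes the two given
diagrams only by isotopy of $F$, and makes the union of any two
consecutive links project regularly. So consider one move, across $xyz$,
from $L$ to $L'$, where $L\cup L'$ projects regularly. In particular the
triangle is not vertical. Let $D$ and $D'$ be the two diagrams.

Choose points $x_1,y_1$ of the open segment $(x,y)$, close to $x$ and $y$
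respectively. Move $L$ across the smaller triangle $x_1y_1z$, and call
the resulting diagram $D''$ (Fig.~2). In the projection, $[x_1,z]$ has
the same crossings as $[x,z]$, except that it may also cross the other
edge of $L$ at $x$, close to $x$, which makes a curl. The same holds at
$y$. Thus $D''$ is isotopic to $D'$ with at most two curls added, and
$f(D'')=f(D')$.

\begin{center}
\begin{tikzpicture}[thick,scale=.62]
\begin{scope}
\draw[thin,dashed] (.4,-.3)--(3.6,-.3)--(2,3.7)--cycle;
\draw (4.4,2)--(0,0)--(4,0)--(4.6,-.5);
\node[left] at (0,0){$x$}; \node[above] at (4.1,0){$y$};
\node at (3,2.9){$Q$}; \node at (2,-1.5){$D$};
\end{scope}
\begin{scope}[xshift=6.4cm]
\draw[thin,dashed] (.4,-.3)--(3.6,-.3)--(2,3.7)--cycle;
\draw (0,0)--(.8,0)--(2,3)--(3.2,0)--(4,0)--(4.6,-.5);
\draw[white,line width=4pt] (.77,.35)--(4.4,2);
\draw (0,0)--(4.4,2);
\node at (.8,-.7){$x_1$}; \node at (3.2,-.7){$y_1$};
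\node at (2,-1.5){$D''$};
\end{scope}
\begin{scope}[xshift=12.8cm]
\draw (0,0)--(2,3)--(4,0)--(4.6,-.5);
\draw[white,line width=4pt] (.77,.35)--(4.4,2);
\draw (0,0)--(4.4,2);
\node[below] at (0,0){$x$}; \node[below] at (3.8,0){$y$};
\node[above] at (2,3){$z$}; \node at (2,-1.5){$D'$};
\end{scope}
\end{tikzpicture}\\
Fig. 2 (other strands are not drawn)
\end{center}

The triangle $x_1y_1z$ misses the compact set $L\setminus(x,y)$. Hence it
has a convex polygonal neighborhood $P\subset H_n$, in its own plane,
which meets $L$ in a single chord. Choose $P$ so that the boundary of
$Q=p(P)$ is in general position with respect to $D$. Every other strand
of $L$ in $Q\times[-1,1]$ misses $P$, so it lies entirely above $P$ or
entirely below it. Let $U$ and $V$ be the tangles formed by the upper and
the lower strands. The diagrams $D$ and $D''$ agree outside $Q$, and
$$D\cap Q=U*(a*V),\qquad D''\cap Q=U*(a''*V),$$
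where $a$ and $a''$ are simple arcs with the same ends. Thus
$\br a=\br{a''}$. Applying Lemma \ref{stack} twice, we get
$$\br{a*V}=\br{a''*V},\qquad \br{U*(a*V)}=\br{U*(a''*V)},$$
and so $\br D=\br{D''}$ by (i).

Finally, orient $L$. The signs of the crossings of $a$ with any one
strand of $U$ or $V$ add up to the algebraic intersection number of the
upper curve with the lower one. In a disk this number depends only on the
ends, so it is the same for $a''$. Hence $sw(D)=sw(D'')$, and
$f(D)=f(D'')=f(D')$.

\medskip
\noindent Step 2. \emph{$\B$ is a basis.}

By Step 1, $f$ is defined on isotopy classes of links. Extended linearly,
it sends $[D]$ to $\br D$, and
$\br{D_+}=A\br{D_0}+A^{-1}\br{D_\infty}$ by the definition of the state
sum. So $f$ induces a homomorphism $\Sk(H_n,R)(A)\to R\B$. It sends each
$b\in\B$ to itself, which proves linear independence.

The skein relation expresses every link by crossingless diagrams.
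Applied to a positive curl on a crossingless diagram $C$, it reads
$$-A^3[C]=A[C\sqcup O]+A^{-1}[C],$$
where $O$ is a split trivial knot. Thus $[C\sqcup O]=\delta[C]$. Trivial
circles can therefore be deleted, innermost first, until an element of
$\B$ is left, and $\B$ generates the module. \qed

\medskip
We close with the relation to earlier work. The state sum and the
identities (ii) and (iii) are Kauffman's \cite{Ka-1}, and Step 2 follows
\cite{Pr-1}. The proofs of Theorem \ref{main} known to us are the
original one, its detailed version for $I$-bundles over surfaces
\cite[Theorem 3.1]{Pr-2}, and the confluence proof of Sikora and Westbury
\cite{S-W}. They pass from links to diagrams by Reidemeister's theorem on
$F$. That theorem is proved either by subdividing each triangle until its
pieces fall into a list of cases, each of which is then realized by
diagram moves \cite[\S2.1]{Ka-2}, or by multijet transversality \cite{Qu}.
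Once it is granted, the check of the three moves is short. Our saving is
that the theorem is not needed. Its subdivision and case analysis, and
the check of the third move, are all replaced by Lemma \ref{stack}, which
concerns two fixed systems of curves in a disk.

The idea of smoothing within a layer comes from Kauffman's deduction of
the third move from the second. Moving an arc between two layers is one
of the ``macro moves'' of \cite[\S2]{Ka-2}, where it is regarded as a
composite of Reidemeister moves. Removing innermost bigons is standard in
the topology of surfaces \cite[Chapter 1]{F-M}. The operation $*$ is the
usual product in skein algebras (see \cite{Tu}), and Lemma \ref{stack} is
ordinarily a consequence of isotopy invariance. Here it is proved first,
and isotopy invariance is deduced from it.

\end{document}
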